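\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\hF}{h_{\mathrm{F}}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\divi}{div}

\title[The smallest Faltings heights of subvarieties]{The smallest Faltings heights of subvarieties of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bost, Gillet and Soulé, the projective height $h(Z)$ of a subvariety $Z$ of $\bP^N_{\Qb}$ is non-negative, and it vanishes only for coordinate subspaces. We determine how small it can be otherwise. If $Z$ has codimension $c$ and lies in no coordinate hyperplane, we prove that $h(Z)\geq\frac12\ln(c+1)$, we describe the cases of equality, and we show that $h(Z)\geq \frac{c}{2N}\ln(N+1)\deg Z$. It follows that the infimum of the positive values of $h(Z)/\deg Z$ on $\bP^N$ is asymptotic to $(\ln N)/(2N)$, that the least height of a non-linear subvariety is $1/2$, and that the degree of a subvariety is bounded in terms of its height alone, independently of $N$.
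\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kronecker's theorem describes the algebraic numbers of Weil height zero, and Lehmer's problem asks how small the height of the other ones can be. The same pair of questions arises for every non-negative height, on points as well as on subvarieties.

One of the basic heights of Arakelov geometry is the height $\hF(Z)$ of a subvariety $Z\subseteq\bP^N_{\Qb}$ introduced by Faltings \cite{Fa}. It is the arithmetic self-intersection number on $Z$ of $\mathcal O(1)$ with its Fubini--Study metric, and it can be computed from the Chow form of $Z$ \cite{Ph,Sou}. Bost, Gillet and Soulé \cite{BGS} normalize it as
\[h(Z)=\hF(Z)-\sigma_d\deg Z,\qquad d=\dim Z,\qquad \sigma_d=\hF(\bP^d)=\frac{d+1}{2}\sum_{j=2}^{d+1}\frac1j .\]
We call $h$ the \emph{projective height}. They proved the analogue of Kronecker's theorem: $h(Z)\geq0$, with equality exactly when $Z$ is a coordinate subspace \cite[Theorem 5.2.3]{BGS}.

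This paper treats the analogue of Lehmer's problem. The closest earlier result that we know is due to Sombra \cite{So}. A point with non-zero coordinates has height at least $\frac12\ln(N+1)$, and together with Zhang's theorem on successive minima \cite{Zh} this gives $\hF(Z)\geq\frac12\ln(N+1)\deg Z$ when $Z$ lies in no coordinate hyperplane. Since $\sigma_d$ grows like $\frac d2\ln d$, this bound improves on $h(Z)\geq 0$ only when $d$ is very small compared with $N$. Heights of particular hypersurfaces and of toric varieties are computed in \cite{CM} and \cite{BPS}. Our bounds hold for all subvarieties, in every dimension.

\subsection{Main results}
Replacing $\bP^N$ by the smallest coordinate subspace containing $Z$ does not change $h(Z)$. We may therefore suppose that $Z$ lies in no coordinate hyperplane. Our first result gives the exact minimum of the height in each codimension.

\begin{theorem}[Theorem \ref{thmcodim}]\label{introcodim}
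Let $Z\subseteq\bP^N_{\Qb}$ be a subvariety of codimension $c$ contained in no coordinate hyperplane. Then
\[h(Z)\geq\frac12\ln(c+1).\]
Equality holds if and only if, after a permutation of the coordinates, $Z$ is the linear subspace $x_1=\zeta_1x_0,\ \ldots,\ x_c=\zeta_cx_0$, where the $\zeta_j$ are roots of unity.
\end{theorem}

Thus $\frac12\ln2$ is the least positive height of a subvariety, whatever its dimension and its field of definition. Our second bound is proportional to the degree.

\begin{theorem}[Theorem \ref{thmdeg}]\label{introdeg}
Under the same assumptions,
\[h(Z)\geq \frac{c}{2N}\ln(N+1)\deg Z .\]
\end{theorem}

\subsection{Application to the smallest heights}
Let $\kappa_N$ be the infimum of $h(Z)/\deg Z$ over the subvarieties of $\bP^N_{\Qb}$ that are not coordinate subspaces. Theorem \ref{introdeg} gives the correct asymptotic behaviour of this constant.

\begin{theorem}[Theorem \ref{thmgap}]\label{introgap}
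We have $\kappa_N=\dfrac{\ln N+O(\ln\ln N)}{2N}$ as $N\to\infty$.
\end{theorem}

The extremal subvarieties in Theorem \ref{introcodim} are linear. We also find the minimum among the others.

\begin{theorem}[Theorem \ref{thmnonlinear}]\label{intrononlinear}
A subvariety $Z\subseteq\bP^N_{\Qb}$ of degree at least $2$ satisfies $h(Z)\geq1/2$. Equality holds if and only if $Z$ is cut out in a coordinate subspace by an equation $x_ix_j=\zeta x_kx_l$ in four distinct coordinates of that subspace, where $\zeta$ is a root of unity.
\end{theorem}

\subsection{Application to subvarieties of bounded height}
In the next statement, the constant does not depend on the dimension of $Z$ or of the ambient space.

\begin{theorem}[Theorem \ref{thmbounded}]\label{introbounded}
For every $T\geq0$ there is an integer $M$ with the following property. For every $N$, a subvariety $Z\subseteq\bP^N_{\Qb}$ with $h(Z)\leq T$ has degree at most $M$, and its ideal in the smallest coordinate subspace containing it is generated by polynomials that together involve at most $M$ coordinates.
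\end{theorem}

These results have two limitations. We do not determine $\kappa_N$ exactly for $N\geq2$. Moreover, all our lower bounds come from the curvature of the Fubini--Study metric, so they say nothing about Lehmer's original problem. We do not know of a place where the statements above were formulated as conjectures.

\subsection{Ideas of proof}
A monomial is a small section of $\mathcal O(m)$, and the logarithm of its supremum norm is $-1/2$ times the entropy of its exponent. By the arithmetic Hilbert--Samuel theorem, every family of monomials that is linearly independent on $Z$ gives a lower bound for $\hF(Z)$. This is the mechanism of the concave transform of Boucksom and Chen \cite{BC}. The difficulty is that the bound must recover the large term $\sigma_d\deg Z$ with no loss before it says anything about $h(Z)$.

We achieve this by writing the bound as an expectation over independent exponential variables, in which $\sigma_d\deg Z$ cancels identically. The gain obtained by multiplying monomials by the powers of a product of coordinates can then be computed exactly (Lemma \ref{lemmagain}). This proves Theorem \ref{introdeg}.

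For Theorem \ref{introcodim} we degenerate $Z$ along one-parameter subgroups, as in the theory of Chow polytopes of Kapranov, Sturmfels and Zelevinsky \cite{KSZ}. Cauchy's inequality for the first non-zero Taylor coefficient of the Chow form, applied at every place, shows that the height strictly decreases. This reduces the theorem to closures of torus orbits. For these, the entropy integral that we use is the one in the height formula of Burgos Gil, Philippon and Sombra \cite{BPS}, and we bound it by induction on the faces of the polytope.

\subsection{Organization of the paper}
Section \ref{secheights} collects known facts on heights. Section \ref{seccauchy} treats degenerations, and section \ref{secentropy} treats monomials. Theorems \ref{introcodim} and \ref{introdeg} are proved in section \ref{secbounds}, and the other three theorems in section \ref{secapp}.

\subsection{Conventions and terminology}

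\subsubsection{} Subvarieties are closed, reduced and irreducible over $\Qb$, and $N\geq1$. We write $\bT\subset\bP^N$ for the torus where no coordinate vanishes. Heights and degrees are extended to cycles by linearity. The set $\bN$ contains $0$.

\subsubsection{} For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends a standard absolute value of $\bQ$, and $n_v=[K_v:\bQ_v]/[K:\bQ]$. The field $K$ is always taken large enough to define the objects under consideration.

\subsubsection{} The standard basis of $\bR^{N+1}$ is $e_0,\ldots,e_N$, and $|\lambda|=\sum_i\lambda_i$ for $\lambda\in\bR_+^{N+1}$. A \emph{root} is a vector $e_i-e_j$ with $i\neq j$.

\subsubsection{} We write $\bE$ for expectation and $\gamma$ for Euler's constant. The symbols $X_*,X_0,X_1,\ldots$ denote independent random variables with density $e^{-x}$ on $\bR_+$. The variables $\xi_i=\ln X_i+\gamma$ have mean zero. A standard complex Gaussian variable has a uniformly distributed argument and, independently, a squared modulus distributed as $X_0$.

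\section{Heights of cycles}\label{secheights}

\subsection{Chow forms}
Let $Z$ be an effective cycle of dimension $d$ on $\bP^N_{\Qb}$. Its Chow form $\Ch_Z$ is a polynomial in the entries of a $(d+1)\times(N+1)$ matrix $U$, defined up to a scalar, which vanishes exactly when $\bP(\ker U)$ meets the support of $Z$. It determines $Z$. The Chow forms of the effective cycles of given dimension and degree form a Zariski closed subset of a projective space \cite[Chapter 4]{GKZ}.

If $v$ is finite, let $\|\Ch_Z\|_v$ be the largest absolute value of a coefficient. If $v$ is Archimedean, put
\[\ln\|\Ch_Z\|_v=\bE\ln|\Ch_Z(U)|_v-\deg Z\cdot\bE\ln|\det U'|,\]
where the entries of $U$ are independent standard complex Gaussian variables and $U'$ consists of the first $d+1$ columns of $U$. Then
\begin{equation}\label{eqchow}
h(Z)=\sum_v n_v\ln\|\Ch_Z\|_v .
\end{equation}
Indeed, by the theorem of Philippon and Soulé \cite{Ph,Sou} (see \cite[\S~4.3]{BGS}), the two sides differ by $\deg Z$ times a constant depending only on $N$ and $d$. Both sides vanish for a coordinate subspace.

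For a hypersurface, the inductive definition of $\hF$ gives a simpler expression. If $f=\sum_a c_ax^a$ is a non-zero homogeneous polynomial and $g$ is a vector of independent standard complex Gaussian variables, then
\begin{equation}\label{eqhyp}
2h(\divi f)=\sum_{v\nmid\infty}n_v\ln\max_a|c_a|_v^2+\sum_{v\mid\infty}n_v\left(\bE\ln|f(g)|_v^2+\gamma\deg f\right).
\end{equation}
The right-hand side is unchanged if we add variables that do not occur in $f$.

\begin{lemma}\label{lemmalinear}
Let $Z$ be defined by $x_j=t_jx_0$ for $1\leq j\leq c$, where $t_j\in\Qb^\times$. Then $h(Z)\geq\frac12\ln(c+1)$, with equality if and only if all the $t_j$ are roots of unity.
\end{lemma}

\begin{proof}
For a linear subspace, $\|\Ch_Z\|_v$ is the norm of the Plücker vector: the maximum norm if $v$ is finite and the Euclidean norm otherwise. Here the non-zero Plücker coordinates are, up to sign, $t_0=1,t_1,\ldots,t_c$. Hence $\ln\|\Ch_Z\|_v$ is at least the mean of the numbers $\ln|t_j|_v$ if $v$ is finite, and at least this mean plus $\frac12\ln(c+1)$ if $v$ is Archimedean. In both cases equality means that $|t_j|_v=1$ for all $j$. We conclude by the product formula and Kronecker's theorem.
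\end{proof}

\subsection{Small sections}
We use the arithmetic Hilbert--Samuel theorem for nef hermitian line bundles, due in this generality to Moriwaki \cite{Mo} after work of Gillet--Soulé and Zhang. We need only the following case.

\begin{theorem}\label{thmHS}
Let $Z\subseteq\bP^N$ be a subvariety of dimension $d\geq1$ defined over $K$, and let $\mathcal Z$ be its Zariski closure in $\bP^N_{\mathcal O_K}$. Let $\nu_m$ be the number of sections in $H^0(\mathcal Z,\mathcal O(m))$ whose Fubini--Study norm is at most $1$ on $\mathcal Z(\mathbb C)$. Then
\[\frac{\ln\nu_m}{[K:\bQ]}=\frac{\hF(Z)}{(d+1)!}m^{d+1}+o(m^{d+1}).\]
\end{theorem}

\section{Cauchy's inequality for Chow forms}\label{seccauchy}

\subsection{Degenerations}
Let $Z$ be a subvariety of dimension $d<N$ and let $w\in\bZ^{N+1}$. Write $t^w$ for the diagonal matrix with entries $t^{w_i}$. The Chow form of $t^wZ$ is
\begin{equation}\label{eqexp}
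\Ch_Z(Ut^w)=\sum_{j=p}^qt^jP_j(U),\qquad P_p\neq0,\quad P_q\neq0 .
\end{equation}
Since the set of Chow forms is closed, $P_p$ is the Chow form of an effective cycle $Z_w$ with the same dimension and degree as $Z$. We have $p=q$ if and only if $Z$ is invariant under the group $t^w$.

\begin{prop}\label{propcauchy}
We have $h(Z)\geq h(Z_w)$. The inequality is strict unless $Z$ is invariant under the group $t^w$.
\end{prop}

\begin{proof}
Assume that $p<q$. The coefficients of $P_p$ are among those of $\Ch_Z$, so $\|P_p\|_v\leq\|\Ch_Z\|_v$ when $v$ is finite.

Let $v$ be Archimedean. For $|t|=1$, the matrices $U$ and $Ut^w$ have the same distribution. Jensen's formula, applied to \eqref{eqexp} and to the reciprocal polynomial, gives
\[\bE\ln|\Ch_Z(U)|_v\geq\bE\ln\max\{|P_p(U)|_v,|P_q(U)|_v\}.\]
We have $P_j(Ut^w)=t^jP_j(U)$. Taking $t$ large shows that the open set where $|P_q|_v>|P_p|_v$ is non-empty. Hence $\|\Ch_Z\|_v>\|P_p\|_v$, and we conclude by \eqref{eqchow}.
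\end{proof}

\begin{lemma}\label{lemmasupport}
For every $z\in Z(\Qb(\!(t)\!))$, the point $z_0=\lim_{t\to0}t^wz$ lies in the support of $Z_w$.
\end{lemma}

\begin{proof}
Let $U$ be a matrix with $Uz_0=0$. It lifts to a matrix $U(t)$ over $\Qb[\![t]\!]$ with $U(t)t^wz=0$. Then $\Ch_Z(U(t)t^w)=0$, and the coefficient of $t^p$ gives $P_p(U)=0$. If $z_0$ were outside the support of $Z_w$, then $d+1$ general hyperplanes through $z_0$ would have no common point on this support, a contradiction.
\end{proof}

\subsection{Reduction to toric subvarieties}
We call $Z$ \emph{toric} if it is the closure of a translate of a subtorus of $\bT$.

\begin{prop}\label{propreduction}
Let $Z$ be a subvariety that meets $\bT$ and is not toric. There is a toric subvariety $Z'$ with $\dim Z'=\dim Z$ and $h(Z')<h(Z)$.
\end{prop}

\begin{proof}
Let $G$ be the identity component of the stabilizer of $Z$ in $\bT$. Choose a subtorus $G'$ with $\bT=G\times G'$. Then $Z\cap\bT=G\times Y$, and $\dim Y\geq1$ because $Z$ is not toric.

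Take a curve in $Y$, and a point of the smooth completion of its normalization at which some character of $G'$ has a pole. This gives a point $z\in Y(\Qb(\!(t)\!))$ and a non-trivial one-parameter subgroup $t^w$ of $G'$ such that $z_0=\lim t^wz$ lies in $\bT$. By Lemma \ref{lemmasupport}, some component $Z_1$ of $Z_w$ meets $\bT$. The variety $Z$ is not invariant under $t^w$, and heights are non-negative. Proposition \ref{propcauchy} therefore gives $h(Z_1)\leq h(Z_w)<h(Z)$.

The form $P_p$ is an eigenvector both for $t^w$ and for the diagonal matrices representing $G$. So the connected group generated by $G$ and $t^w$ stabilizes $Z_w$, and hence $Z_1$. The stabilizer of $Z_1$ thus has larger dimension than $G$. After at most $\dim Z$ such steps we reach a toric subvariety.
\end{proof}

\subsection{Hypersurfaces}
For a polytope $Q\subset\bR^{N+1}$, put
\[W(Q)=\bE\max_{a\in Q}\langle a,\xi\rangle,\qquad \xi=(\xi_0,\ldots,\xi_N).\]
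This number is invariant under translations of $Q$, because $\bE\xi=0$. It is strictly increasing with respect to inclusion, because $\xi$ has an everywhere positive density. The next lemma is a variant of the classical inequality between the Mahler measure and the vertex coefficients (see \cite{Sm}).

\begin{lemma}\label{lemmawidth}
If $f\neq0$ is a homogeneous polynomial with Newton polytope $Q$, then $2h(\divi f)\geq W(Q)$.
\end{lemma}

\begin{proof}
Almost surely, $\langle\cdot,\xi\rangle$ attains its maximum on $Q$ at a single vertex $a(\xi)$. In \eqref{eqhyp}, write $|g_i|^2=X_i$ and first average over the arguments of the $g_i$. The Mahler measure of a polynomial is at least the modulus of each vertex coefficient. So the term at an Archimedean place $v$ is at least $\bE\ln|c_{a(\xi)}|_v^2+W(Q)$. The term at a finite place is at least $\bE\ln|c_{a(\xi)}|_v^2$. Summing over $v$ and using the product formula proves the lemma.
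\end{proof}

\section{Monomials and entropy}\label{secentropy}

\subsection{Entropy}
For $x\geq0$ and $\lambda\in\bR_+^{N+1}$, with the convention $0\ln0=0$, put
\[\eta(x)=x(1-\gamma-\ln x),\qquad S(\lambda)=\sum_i\eta(\lambda_i),\qquad H(\lambda)=-\sum_i\lambda_i\ln\frac{\lambda_i}{|\lambda|}.\]
The function $S$ is strictly concave. The function $H$ is concave and homogeneous of degree one, and it satisfies $0\leq H(\lambda)\leq|\lambda|\ln(N+1)$. We have
\begin{equation}\label{eqSH}
S(\lambda)=H(\lambda)+\eta(|\lambda|).
\end{equation}
The value of the logarithmic derivative of the Gamma function at $d+2$ gives
\begin{equation}\label{eqsigma}
\int_0^\infty\eta(r)\frac{r^d}{d!}e^{-r}\,dr=(d+1)\Bigl(1-\sum_{j=1}^{d+1}\frac1j\Bigr)=-2\sigma_d .
\end{equation}
In particular $\bE\eta(X_*)=0$, and more generally
\begin{equation}\label{eqscale}
\bE\eta(tX_*)=-t\ln t\qquad(t>0).
\end{equation}

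\begin{lemma}\label{lemmagain}
Let $B,F\subseteq\{0,\ldots,N\}$. Put $n=\#B$ and $k=\#(B\setminus F)$, and assume that $k\geq1$. Then
\[\bE\,S\Bigl(\frac{X_*}{n}\sum_{i\in B}e_i+\sum_{i\in F}X_ie_i\Bigr)=\frac{k-1}{n-1}\ln n,\]
where the right-hand side is read as $0$ if $n=1$.
\end{lemma}

\begin{proof}
The case $n=1$ follows from $\bE\eta(X_*)=0$. Let $n\geq2$ and $t=1/n$. An index outside $B$ contributes $0$. By \eqref{eqscale}, an index in $B\setminus F$ contributes $(\ln n)/n$.

For $i\in B\cap F$, the variable $X_i+tX_*$ has density
\[\frac{e^{-x}-e^{-x/t}}{1-t}=\frac{\rho_1(x)-t\rho_t(x)}{1-t},\]
where $\rho_s$ is the density of $sX_*$. By \eqref{eqscale}, this index contributes $t^2\ln t/(1-t)$. The total is
\[\frac kn\ln n-\frac{n-k}{n(n-1)}\ln n=\frac{k-1}{n-1}\ln n .\qedhere\]
\end{proof}

\subsection{Independent monomials}
Let $Z$ be a subvariety of dimension $d\geq1$, with homogeneous coordinate ring $R$.

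\begin{lemma}\label{lemmacount}
Let $\mathcal B\subseteq\bN^{N+1}$ be such that the monomials $x^\alpha$, $\alpha\in\mathcal B$, are linearly independent in $R$. Then
\[\limsup_{\varepsilon\to0^+}\ \varepsilon^{d+2}\sum_{\alpha\in\mathcal B}H(\alpha)e^{-\varepsilon|\alpha|}\leq2\hF(Z).\]
\end{lemma}

\begin{proof}
Let $\mathcal B_m$ be the set of $\alpha\in\mathcal B$ with $|\alpha|=m$. Its cardinality $r_m$ is $O(m^d)$. The supremum of the Fubini--Study norm of $x^\alpha$ on $\bP^N(\mathbb C)$ is $e^{-H(\alpha)/2}$.

Suppose that $r_m\geq1$, and consider the sums $\sum_{\alpha\in\mathcal B_m}c_\alpha x^\alpha$ in which $c_\alpha\in\mathcal O_K$ has all its conjugates of modulus at most $e^{H(\alpha)/2}/r_m$. They define pairwise distinct sections on $\mathcal Z$, each of norm at most $1$. There is a constant $\delta>0$, depending only on $K$, such that for every $\rho>0$ at least $\delta\rho^{[K:\bQ]}$ elements of $\mathcal O_K$ have all their conjugates of modulus at most $\rho$. Hence
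\[\frac{\ln\nu_m}{[K:\bQ]}\geq\frac12\sum_{\alpha\in\mathcal B_m}H(\alpha)-O(m^d\ln m).\]
By Theorem \ref{thmHS},
\[\sum_{\alpha\in\mathcal B_m}H(\alpha)\leq\frac{2\hF(Z)}{(d+1)!}m^{d+1}+o(m^{d+1}).\]
Multiply by $\varepsilon^{d+2}e^{-\varepsilon m}$ and sum over $m$.
\end{proof}

\begin{prop}\label{propentropy}
Let $C_1,\ldots,C_s$ be polyhedral cones of full dimension in $\bR^{d+1}$. For each $j$, let $\lambda_j\colon C_j\to\bR_+^{N+1}$ be homogeneous of degree one. Assume the following.
\begin{enumerate}
\item The function $|\lambda_j|$ is linear and positive on $C_j\setminus\{0\}$, and $H\circ\lambda_j$ is continuous on the interior of $C_j$.
\item We have $\sum_j\int_{C_j}e^{-|\lambda_j(p)|}\,dp=\deg Z$.
\item There are exponents $\alpha_j(q)\in\bN^{N+1}$, indexed by $j$ and $q\in C_j\cap\bZ^{d+1}$, such that $\alpha_j(q)-\lambda_j(q)$ is bounded and the family of all monomials $x^{\alpha_j(q)}$ is linearly independent in $R$.
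\end{enumerate}
Then
\[2h(Z)\geq\sum_j\int_{C_j}S(\lambda_j(p))\,e^{-|\lambda_j(p)|}\,dp .\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lemmacount} to the exponents $\alpha_j(q)$. We have
\[H(\alpha_j(q))=H(\lambda_j(q))+O\bigl(\ln(2+|\lambda_j(q)|)\bigr),\]
so replacing $\alpha_j(q)$ by $\lambda_j(q)$ changes the expression in that lemma by $o(1)$. By homogeneity we then have Riemann sums of mesh $\varepsilon$, and in the limit
\[\sum_j\int_{C_j}H(\lambda_j(p))e^{-|\lambda_j(p)|}\,dp\leq2\hF(Z).\]
The sum of the images of the Lebesgue measures under the maps $|\lambda_j|$ is $\deg Z\cdot r^d\,dr/d!$, by homogeneity and assumption (2). Hence \eqref{eqsigma} gives
\[\sum_j\int_{C_j}\eta(|\lambda_j(p)|)e^{-|\lambda_j(p)|}\,dp=-2\sigma_d\deg Z .\]
Add the two relations and use \eqref{eqSH}.
\end{proof}

\section{Lower bounds for the height}\label{secbounds}

\subsection{A bound proportional to the degree}

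\begin{theorem}\label{thmdeg}
If a subvariety $Z\subseteq\bP^N_{\Qb}$ of codimension $c$ meets $\bT$, then
\[h(Z)\geq\frac{c}{2N}\ln(N+1)\deg Z.\]
\end{theorem}

\begin{proof}
For a point this is Lemma \ref{lemmalinear}. Let $d=\dim Z\geq1$ and $n=N+1$. The product $y=x_0\cdots x_N$ is a non-zero element of the domain $R$. So the graded ring $R/yR$ has Krull dimension $d$ and degree $n\deg Z$.

The standard monomials for a term order form a basis of $R/yR$. Their exponents form a finite disjoint union of sets $\beta+\sum_{i\in F}\bN e_i$, known as a Stanley decomposition \cite{SW}. Comparing Hilbert functions shows that $\#F\leq d$ for each of these sets, with equality for exactly $n\deg Z$ of them. Denote the corresponding pairs by $(\beta_j,F_j)$. The products of the standard monomials with the powers of $y$ are linearly independent in $R$.

We apply Proposition \ref{propentropy} with $C_j=\bR_+\times\bR_+^{F_j}$ and
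\[\lambda_j(u,p)=u\sum_{i=0}^Ne_i+\sum_{i\in F_j}p_ie_i,\qquad\alpha_j=\beta_j+\lambda_j .\]
Assumption (2) holds because each of the $n\deg Z$ integrals in it equals $1/n$. Substitute $u=X_*/n$ and use Lemma \ref{lemmagain} with $B=\{0,\ldots,N\}$ and $k=n-d=c+1$. This shows that each cone contributes $\frac1n\cdot\frac cN\ln n$ to the lower bound for $2h(Z)$.
\end{proof}

\subsection{Toric subvarieties}
A \emph{configuration} of rank $d+1$ is a family $A=(a_0,\ldots,a_N)$ of vectors generating a lattice $\Lambda$ of rank $d+1$, such that some linear form $p\mapsto|p|$ takes the value $1$ on every $a_i$. Repetitions are allowed.

Let $C$ be the cone generated by $A$, and let $dp$ be the Haar measure on $\Lambda\otimes\bR$ for which $\Lambda$ has covolume one. Write $A\lambda=\sum_i\lambda_ia_i$, and put
\[\Theta_A(p)=\max\{S(\lambda)\mid\lambda\in\bR_+^{N+1},\ A\lambda=p\}\qquad(p\in C),\]
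\[D(A)=\int_Ce^{-|p|}\,dp,\qquad I(A)=\int_C\Theta_A(p)e^{-|p|}\,dp .\]
The number $D(A)$ is the normalized volume of the convex hull of $A$, so it is a positive integer.

Let $Z$ be a toric subvariety of dimension $d$. The affine cone over $Z\cap\bT$ is a translate of a subtorus of $\mathbb G_m^{N+1}$ of dimension $d+1$. The restrictions of the coordinates to this subtorus form a configuration $A$ in its character lattice, and $\deg Z=D(A)$ \cite[Chapter 6]{GKZ}. Monomials $x^\alpha$ with pairwise distinct values $A\alpha$ are linearly independent in $R$, since they are non-zero multiples of distinct characters.

\begin{lemma}\label{lemmatoric}
If $d\geq1$, then $2h(Z)\geq I(A)$.
\end{lemma}

This also follows from the height formula of \cite{BPS}. We deduce it from Proposition \ref{propentropy}.

\begin{proof}
For $p\in C$, let $\lambda(p)$ be the unique point realizing $\Theta_A(p)$. Since $A\lambda=p$ forces $|\lambda|=|p|$, it also maximizes $H$ under the same constraints. So $\lambda$ is homogeneous. Moreover $H\circ\lambda$ is concave, and hence continuous on the interior of $C$.

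As $q$ runs through $C\cap\Lambda$, the vector $r=q-A\lfloor\lambda(q)\rfloor$ takes finitely many values in $\Lambda$. Write each of them as $A\beta_r$ with $\beta_r\in\bZ^{N+1}$. Choose $\beta\in\bN^{N+1}$ such that all the $\beta+\beta_r$ lie in $\bN^{N+1}$, and put
\[\alpha(q)=\lfloor\lambda(q)\rfloor+\beta_r+\beta .\]
Then $\alpha(q)-\lambda(q)$ is bounded, and the vectors $A\alpha(q)=q+A\beta$ are pairwise distinct. Thus Proposition \ref{propentropy} applies to the single cone $C$.
\end{proof}

\begin{prop}\label{propconfig}
Let $A$ be a configuration of $N+1$ vectors and of rank $d+1$, and let $c=N-d$. Then $I(A)\geq\ln(c+1)$. If equality holds, then $A$ consists of exactly $d+1$ distinct vectors, at most one of which is repeated.
\end{prop}

\begin{proof}
We argue by induction on $d$. If $d=0$, all the vectors are equal and $\Theta_A(p)=(N+1)\eta(|p|/(N+1))$. So $I(A)=\ln(N+1)$ by \eqref{eqscale}. Now let $d\geq1$.

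\textbf{Step 1: a subdivision.} Choose a facet $\Phi$ of $C$. Let $A'$ be the configuration formed by the $a_i$ lying in $\Phi$, and let $B$ be the set of the remaining indices. Put
\[n=\#B,\qquad b=\frac1n\sum_{i\in B}a_i,\qquad c'=c-n+1 .\]
The configuration $A'$ has rank $d$ and consists of $d+c'$ vectors, so $c'\geq0$. By induction, $I(A')\geq\ln(c'+1)$.

Subtract from a point of $C$ the largest multiple of $b$ that keeps it in $C$. This shows that $C$ is the union of the cones $\bR_+b+\Psi$, where $\Psi$ runs through the facets of $C$ not containing $b$, and that these cones have disjoint interiors. The facet $\Phi$ is one of the $\Psi$.

\textbf{Step 2: the facets other than $\Phi$.} Let $\Psi\neq\Phi$ be a facet not containing $b$. We claim that
\begin{equation}\label{eqother}
\int_{\bR_+b+\Psi}\Theta_A(p)e^{-|p|}\,dp>0 .
\end{equation}
Triangulate $\Psi$ by simplicial cones with generators $(a_i)_{i\in F}$, where $\#F=d$. For each such $F$ we have $B\not\subseteq F$, because $b\notin\Psi$. A point $p=ub+\sum_{i\in F}p_ia_i$ with positive coefficients equals $A\lambda$ for
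\[\lambda=\frac un\sum_{i\in B}e_i+\sum_{i\in F}p_ie_i .\]
By Lemma \ref{lemmagain}, the integral of $S(\lambda)e^{-|p|}$ over these points is non-negative. It is therefore enough to show that $\Theta_A(p)>S(\lambda)$.

Some index lies outside $B\cup F$, since otherwise $\Phi\subseteq\Psi$. So $\lambda$ has a zero coordinate. On the other hand $p$ is interior to $C$, so $p=A\mu$ for some $\mu$ with all coordinates positive. As $\eta$ has derivative $+\infty$ at $0$, we have $S((1-\varepsilon)\lambda+\varepsilon\mu)>S(\lambda)$ for small $\varepsilon>0$. This proves \eqref{eqother}.

\textbf{Step 3: the facet $\Phi$.} For $u\geq0$ and $q\in\Phi$, giving the weight $u/n$ to each index of $B$ shows that
\[\Theta_A(ub+q)\geq n\,\eta(u/n)+\Theta_{A'}(q).\]
Let $\ell$ be the primitive integral linear form on $\Lambda$ that vanishes on $\Phi$ and is non-negative on $C$. Then $\ell(a_i)\geq1$ for $i\in B$, so $\ell(b)\geq1$. Let $\iota\geq1$ be the index in $\Lambda\cap\ker\ell$ of the lattice generated by $A'$. We have $dp=\iota\,\ell(b)\,du\,dq$, where $dq$ is the measure attached to $A'$. By \eqref{eqscale},
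\begin{align*}
\int_{\bR_+b+\Phi}\Theta_A(p)e^{-|p|}\,dp
&\geq\iota\,\ell(b)\bigl(D(A')\ln n+I(A')\bigr)\\
&\geq\ln n+I(A')\geq\ln\bigl(n(c'+1)\bigr).
\end{align*}
Since $n(c'+1)=c+1+(n-1)c'$, this and \eqref{eqother} give $I(A)\geq\ln(c+1)$.

\textbf{Step 4: equality.} Suppose that $I(A)=\ln(c+1)$. By \eqref{eqother}, no facet other than $\Phi$ occurs in the subdivision, so $C=\bR_+b+\Phi$. Then $\bR_+b$ is an extremal ray of $C$, and therefore $a_i=b$ for all $i\in B$. Step 3 also gives $I(A')=\ln(c'+1)$ and $(n-1)c'=0$.

By induction, $A'$ consists of $d$ distinct vectors, at most one of which is repeated. If $b$ is repeated, then $n\geq2$, so $c'=0$ and no vector of $A'$ is repeated.
\end{proof}

\subsection{The minimum in each codimension}

\begin{theorem}\label{thmcodim}
If a subvariety $Z\subseteq\bP^N_{\Qb}$ of codimension $c$ meets $\bT$, then $h(Z)\geq\frac12\ln(c+1)$. Equality holds if and only if, after a permutation of the coordinates, $Z$ is defined by $x_j=\zeta_jx_0$ for $1\leq j\leq c$, where the $\zeta_j$ are roots of unity.
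\end{theorem}

\begin{proof}
Lemma \ref{lemmalinear} covers points, and it shows that the subspaces in the statement give equality. Let $\dim Z\geq1$. If $Z$ is toric, the inequality follows from Lemma \ref{lemmatoric} and Proposition \ref{propconfig}. If $Z$ is not toric, Proposition \ref{propreduction} then gives a strict inequality.

In case of equality, $Z$ is therefore toric and its configuration satisfies $I(A)=\ln(c+1)$. By Proposition \ref{propconfig} we may assume that $a_0=\cdots=a_c$. Then $Z$ lies in a subspace defined by $x_j=t_jx_0$ for $1\leq j\leq c$, with $t_j\neq0$. It equals this subspace because the dimensions agree. Lemma \ref{lemmalinear} shows that the $t_j$ are roots of unity.
\end{proof}

\section{Applications}\label{secapp}

\subsection{The ratio of height to degree}

\begin{theorem}\label{thmgap}
For every $N\geq1$, with $n=N+1$,
\[\frac{\ln n}{2N}\leq\kappa_N\leq\frac{\ln n+\ln(4\ln n+8)}{2N}.\]
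\end{theorem}

\begin{proof}
For the lower bound, apply Theorem \ref{thmdeg} in the smallest coordinate subspace containing $Z$, where $c\geq1$, and note that $\ln(x+1)/x$ is decreasing.

For the upper bound, let $f=\sum_i\prod_{j\neq i}x_j$. It defines an irreducible hypersurface $Z$ of degree $N$, namely the image of a hyperplane under the inversion of $\bT$. We use \eqref{eqhyp} and then apply the concavity of the logarithm to the average over the arguments of the $g_i$:
\[2h(Z)=\bE\ln\Bigl|\sum_i\frac1{g_i}\Bigr|^2\leq\bE\ln\sum_i\frac1{X_i}.\]
Let $Y$ be the sum of the terms $1/X_i$ with $X_i\geq1/n$. Then $\bE Y\leq n(\ln n+1)$, and
\[\ln\sum_i\frac1{X_i}\leq\ln(n+Y)+\sum_{X_i<1/n}\ln\Bigl(1+\frac1{nX_i}\Bigr).\]
The first term has expectation at most $\ln(n(\ln n+2))$. The second has expectation at most $\int_0^1\ln(1+1/u)\,du=\ln4$.
\end{proof}

\subsection{Non-linear subvarieties}
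For an integer $r\geq1$, put
\[\omega_r=\int_0^\infty\Bigl(1-\Bigl(\frac{s}{\sinh s}\Bigr)^r\Bigr)\frac{ds}{s^2}.\]
This sequence is strictly increasing and tends to infinity. We have $\omega_2=1$, since $\coth s-1/s$ is a primitive of the integrand for $r=2$.

\begin{lemma}\label{lemmasegment}
Let $u\in\bZ^{N+1}$ be a non-zero vector whose entries sum to zero, and let $r$ be the sum of its positive entries. Then $W([0,u])\geq\omega_r$, with equality if all the entries lie in $\{-1,0,1\}$.
\end{lemma}

\begin{proof}
The function $u\mapsto W([0,u])=\frac12\bE|\langle u,\xi\rangle|$ is convex. It is invariant under permutations of the entries and under the addition of zero entries. For $k\geq2$, the pair $(k-1,1)$ is a convex combination of $(k,0)$ and $(0,k)$, and the same holds with all signs reversed. So splitting the entries of $u$ into entries $\pm1$ does not increase $W([0,u])$.

After this splitting, $\langle u,\xi\rangle$ is a sum of $r$ independent copies of $\ln(X_0/X_1)$. Its characteristic function is
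\[\varphi(t)=\bigl(\Gamma(1+it)\Gamma(1-it)\bigr)^r=(\pi t/\sinh\pi t)^r .\]
Hence $\frac12\bE|\langle u,\xi\rangle|=\frac1\pi\int_0^\infty(1-\varphi(t))t^{-2}\,dt=\omega_r$.
\end{proof}

\begin{theorem}\label{thmnonlinear}
If $Z$ is a subvariety of degree at least $2$, then $h(Z)\geq1/2$. Equality holds exactly for the quadrics described in Theorem \ref{intrononlinear}.
\end{theorem}

\begin{proof}
We may assume that $Z$ meets $\bT$. If its codimension is at least $2$, then $2h(Z)\geq\ln3>1$ by Theorem \ref{thmcodim}. So let $Z=\divi f$, where $f$ is irreducible of degree at least $2$. Let $Q$ be the Newton polytope of $f$.

Suppose first that the difference of any two distinct vertices of $Q$ is a root. Two distinct roots $e_i-e_j$ and $e_k-e_l$ differ by a root only if $i=k$ or $j=l$. So the roots joining one vertex to the others all have the same first index, or all have the same second index. It follows that the set of vertices is a translate of $\{e_i\mid i\in J\}$ or of $\{-e_i\mid i\in J\}$ for some set $J$.

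Since no variable divides $f$, the first case would make $f$ linear. In the second case,
\[f=\sum_{i\in J}c_i\prod_{j\in J\setminus\{i\}}x_j\]
has degree $\#J-1\geq2$. By \eqref{eqhyp} we can compute the height in the variables indexed by $J$. Theorem \ref{thmdeg} then gives $2h(Z)\geq\ln\#J>1$.

Suppose now that two distinct vertices differ by a vector $u$ that is not a root. The sum $r$ of the positive entries of $u$ is at least $2$. By Lemmas \ref{lemmawidth} and \ref{lemmasegment},
\[2h(Z)\geq W(Q)\geq W([0,u])\geq\omega_r\geq1 .\]
If equality holds, then $Q$ is a segment and $r=2$. The polynomial $f$ is irreducible over $\Qb$, so $u$ is primitive. Up to a scalar and a permutation, $f$ is then $x_0x_1-tx_2^2$ or $x_0x_1-tx_2x_3$, with $t\neq0$. The first form is excluded, because Theorem \ref{thmdeg} gives $2h(Z)\geq\ln3$ for it.

For the second form, put $y_v=\ln|t|_v^2$ and $G=\xi_2+\xi_3-\xi_0-\xi_1$. By \eqref{eqhyp}, Jensen's formula and the product formula,
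\[2h(Z)=\frac12\sum_{v\nmid\infty}n_v|y_v|+\frac12\sum_{v\mid\infty}n_v\,\bE|G+y_v| .\]
The variable $G$ has an even and positive density. So $\frac12\bE|G+y|$ attains its minimum $\omega_2=1$ only at $y=0$. Hence $h(Z)=1/2$ if and only if $y_v=0$ for all $v$, that is, if and only if $t$ is a root of unity.
\end{proof}

\subsection{Subvarieties of bounded height}

\begin{lemma}\label{lemmabounded}
Let $f$ be a non-zero homogeneous polynomial, divisible by no variable, with $h(\divi f)\leq T$. The degree of $f$ and the number of variables occurring in $f$ are bounded in terms of $T$.
\end{lemma}

\begin{proof}
The Newton polytope $Q$ satisfies $W(Q)\leq2T$ by Lemma \ref{lemmawidth}. Fix a vertex $a$, and let $\mathcal U$ be the set of vectors $a'-a$, where $a'$ is another vertex. By Lemma \ref{lemmasegment}, their $\ell^1$-norms are bounded in terms of $T$.

We claim that $\#\mathcal U$ is bounded too. Let $k\geq2$. If $\#\mathcal U$ is large enough in terms of $T$ and $k$, the sunflower lemma \cite{ER} and the pigeonhole principle give elements $u_0+u_1,\ldots,u_0+u_k$ of $\mathcal U$ such that $u_1,\ldots,u_k$ are non-zero, have disjoint supports, and agree up to permutations of the coordinates. Then
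\[W(Q)\geq\bE\max_{1\leq j\leq k}\langle u_j,\xi\rangle .\]
The variables $\langle u_j,\xi\rangle$ are independent and identically distributed. Their distribution has support unbounded above, and it belongs to a finite set depending only on $T$. So the right-hand side exceeds $2T$ when $k$ is large enough in terms of $T$. This proves the claim.

No variable divides $f$. Hence, for each variable $x_i$ occurring in $f$, the $i$-th coordinate is non-constant on $Q$ and vanishes at some vertex. So $i$ lies in the support of an element of $\mathcal U$, and $a_i\leq\max_{u\in\mathcal U}|u_i|$. Both bounds follow.
\end{proof}

\begin{theorem}\label{thmbounded}
Let $Z\subseteq\bP^N_{\Qb}$ be a subvariety meeting $\bT$, with $h(Z)\leq T$. There is an integer $M$, depending only on $T$, such that $\deg Z\leq M$ and the ideal of $Z$ is generated by polynomials that together involve at most $M$ coordinates.
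\end{theorem}

\begin{proof}
Let $d=\dim Z$. By Theorem \ref{thmcodim}, $N-d<e^{2T}$. After a permutation, we may assume that $x_0,\ldots,x_d$ are algebraically independent in $R$.

For $j>d$, let $f_j(x_0,\ldots,x_d,x_j)$ be the irreducible homogeneous polynomial vanishing on $Z$. It involves $x_j$, and it is not a variable. It defines the closure $Z_j$ of the projection of $Z$ to the coordinate subspace with coordinates $x_0,\ldots,x_d,x_j$.

Let $w$ have entry $0$ at these coordinates and $1$ at the others. Lemma \ref{lemmasupport}, applied to constant points $z$, shows that $Z_j$ lies in the support of $Z_w$. As $\dim Z_j=d$, it is a component of $Z_w$. So $h(Z_j)\leq T$ by Proposition \ref{propcauchy}, and Lemma \ref{lemmabounded} applies to $f_j$.

The common zero set $V$ of the $f_j$ is finite over a dense open subset of the space with coordinates $x_0,\ldots,x_d$, and $Z$ dominates that space. So $Z$ is an irreducible component of $V$. Bézout's inequality gives $\deg Z\leq\prod_j\deg f_j$.

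Finally, the affine cone over $V$ is invariant under translations in the coordinates that occur in none of the $f_j$. So is each of its components. The ideal of $Z$ is therefore generated by polynomials in the remaining coordinates, whose number is bounded in terms of $T$.
\end{proof}

\end{document}
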